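\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newtheorem*{construction}{Construction}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\res}{\upharpoonright}
\newcommand{\fr}{{}^{\smallfrown}}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\htie}{\mathbin{\blacktriangledown}}
\newcommand{\lem}{\leq^1_1}
\newcommand{\lel}{\leq^1_\omega}
\newcommand{\lt}{\leq^{<\omega}_\omega}

\title[Density inside the Muchnik Degrees]{Density inside the Muchnik Degrees:\\ Learners and Teams of Learners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Higuchi and Kihara separated four pairs of reducibilities, lying between those of Medvedev and Muchnik, below every nonzero degree of a $\Pi^0_1$ subset of Cantor space.
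We show that all four separations take place in every interval.
In particular, the degrees of nonempty $\Pi^0_1$ sets under learnable reductions are dense, which answers a question of theirs, and so are the degrees under reductions learnable by a team.
In the learnable case, every nontrivial interval contains a free distributive lattice on countably many generators inside a single team degree.
We also prove that every nonzero team degree has the strong anticupping property.
Together with known theorems, this shows that six of the seven degree structures of Higuchi and Kihara are dense.
For the seventh we obtain a partial result.
\end{abstract}

\maketitle

\section{Summary}

\subsection{Introduction}

A subset of Baire space can be viewed as a problem whose solutions are its elements.
Medvedev reducibility compares two problems by a single algorithm, whereas Muchnik reducibility lets the algorithm depend on the given solution.
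Higuchi and Kihara \cite{HK1} placed five further reducibilities between these two.
In \cite{HK2} they studied the seven resulting lattices of degrees of nonempty $\Pi^0_1$ subsets of $2^\nn$.
Their main results are the \emph{LEVEL 4 separations}: for four pairs $(r,r')$ of reducibilities, every nonempty $\Pi^0_1$ set $Q$ without computable elements is $r'$-equivalent to a $\Pi^0_1$ set strictly $r$-below $Q$.
For two of the pairs they also showed that the smaller set cannot be cupped to $Q$.

Can the smaller set be kept above a prescribed $P<_rQ$?
This asks for a density theorem, with control over the position of the intermediate degree.
Cenzer and Hinman \cite{CH} proved that the Medvedev degrees of $\Pi^0_1$ sets are dense, and Cole \cite{Cole} embedded the free distributive lattice on countably many generators in each of their nontrivial intervals.
Binns, Shore and Simpson \cite{BSS} later proved density for the Muchnik degrees.
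Higuchi and Kihara remarked that the Cenzer--Hinman argument adapts to two more of their lattices, whose orderings are $\Sigma^0_3$.
For the learnability degrees they found an intermediate degree only when the endpoints have different team degrees \cite[Section 3.4]{HK2}, and they asked whether density holds outright \cite[Section 4.5]{HK2}.
Kuyper \cite{Kuy} has since determined the logic of the corresponding global lattice.
As far as we know, density has remained open both for learners and for teams.

There are two obstacles.
A learner may fail by changing its mind forever, and a priority construction cannot see this at a finite stage.
Moreover, in the open cases every element of $P$ computes an element of $Q$, so that $P$ contains no oracle whose weakness could be preserved as in the Muchnik case.

\subsection{Results}

Let $\{\Phi_e\}$ list the Turing functionals.
A \emph{learner} is a total computable function $\Psi:\nn^{<\nn}\to\nn$, and $\{\Psi_e\}$ is the effective list of learners of \cite{HK1}.
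We write $\Psi[x]$ for $\Phi_{\lim_n\Psi(x\res n)}(x)$, provided that the limit exists and the result is total.
For $X,Y\subseteq\nn^\nn$, the seven reducibilities are as follows.
\begin{itemize}
\item $Y\lem X$ if some $\Phi_e$ maps $X$ into $Y$ (Medvedev).
\item $Y\lel X$ if some learner $\Psi$ has $\Psi[x]\in Y$ for all $x\in X$.
\item $Y\leq^1_{<\omega}X$ if, in addition, the number of mind changes of $\Psi$ is bounded on $X$.
\item $Y\leq^1_{\omega|<\omega}X$ if, instead, the number of distinct conjectures of $\Psi$ is bounded on $X$.
\item $Y\leq^{<\omega}_1X$ if $(\exists b)(\forall x\in X)(\exists e<b)\ \Phi_e(x)\in Y$.
\item $Y\lt X$ if $(\exists b)(\forall x\in X)(\exists e<b)\ \Psi_e[x]\in Y$ (team learning).
\item $Y\leq^\omega_1X$ if each element of $X$ computes an element of $Y$ (Muchnik).
\end{itemize}
For $r=(\alpha,\beta)$ we also write $\leq_r$ for $\leq^\alpha_\beta$, and $\mathcal P^\alpha_\beta$ is the set of $r$-degrees of nonempty $\Pi^0_1$ subsets of $2^\nn$.
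Throughout, $P$ and $Q$ denote nonempty $\Pi^0_1$ subsets of $2^\nn$.

\begin{theorem}\label{thm:main}
Let $(r,r')$ be a column of the following table.
\[
\begin{array}{c|ccccc}
r &(1,1)&(1,<\omega)&(<\omega,1)&(1,\omega)&(<\omega,\omega)\\ \hline
r'&(1,<\omega)&(1,\omega)&(1,\omega)&(<\omega,\omega)&(\omega,1)
\end{array}
\]
If $P<_rQ$, then there is a $\Pi^0_1$ set $R\subseteq2^\nn$ with $P<_rR<_rQ$ and $R\equiv_{r'}Q$.
In particular, $\mathcal P^1_\omega$ and $\mathcal P^{<\omega}_\omega$ are dense.
\end{theorem}

The four separations of \cite{HK2} are the case $P=2^\nn$ of columns 1, 3, 4 and 5.
The first column follows quickly from known theorems, and the main work lies in the last two.
For these we prove more.
Say that $S$ \emph{does not $r$-cup to} $Q$ if $Q\leq_rX\otimes S$ implies $Q\leq_rX$ for every $X\subseteq\nn^\nn$, where $\otimes$ is the join.
A degree has the \emph{strong anticupping property} if some nonzero degree below it does not cup to it.

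\begin{theorem}\label{thm:free}
If $P<^1_\omega Q$, then the free distributive lattice on countably many generators embeds in $\mathcal P^1_\omega$ strictly between $P$ and $Q$, with its image inside the $(<\omega,\omega)$-degree of $Q$.
Moreover, every degree in $\mathcal P^1_\omega$ is the least upper bound of the degrees below it that do not cup to it.
\end{theorem}

\begin{theorem}\label{thm:anti}
For every $Q$ there is a $\Pi^0_1$ set $S\lem Q$ which is Muchnik equivalent to $Q$ and does not $(<\omega,\omega)$-cup to $Q$.
Hence every nonzero degree in $\mathcal P^{<\omega}_\omega$ has the strong anticupping property.
\end{theorem}

By Theorem \ref{thm:main} and \cite{BSS}, six of the seven lattices are dense.
We do not settle the case of $\mathcal P^1_{\omega|<\omega}$.
Corollary \ref{cor:bel} shows that a gap there would have to lie inside a single $(1,\omega)$-degree and a single $(<\omega,1)$-degree.

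In Section 2, we extend the hyperconcatenation of \cite{HK2} to trees in Baire space, and choose the tree by the recursion theorem.
The idea of using hyperarithmetical theory to prove density is due to Binns, Shore and Simpson \cite{BSS}.
In Section 3, we hide a path through a tree from a finite team, and combine this with a G\"odel-style diagonalization.
Section 4 treats the two arithmetical cases, and Section 5 assembles the results.

\subsection{Notations and Conventions}

For a nonempty string $\tau$, let $\tau^-$ be $\tau$ without its last entry.
Concatenation is written $\fr$ or by juxtaposition.
The finite string $\Phi_e(\tau)$ is the output of $\Phi_e$ on $\tau$ within $|\tau|$ steps.
All trees contain the empty string, $[T]$ is the set of infinite paths of $T$, and $T_Q$ is a computable binary tree with $[T_Q]=Q$.
The $n$-th $\Pi^0_1$ subset of $2^\nn$ is $P_n$.
A $\Pi^0_1$ subset of $\prod_t\{0,\dots,t+2\}$ is identified with its image in $2^\nn$ under the substitution $a\mapsto1^a0$.
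This is a computable homeomorphism onto a $\Pi^0_1$ set whose index can be found effectively.

We use the following facts from \cite{HK1}.
All seven relations are preorders.
In each of them, $X\otimes Y=\{x\oplus y:x\in X,\ y\in Y\}$ is the join and $X\oplus Y=0\fr X\cup1\fr Y$ is the meet, and the resulting lattices are distributive.
Each of $\lem$, $\leq^1_{<\omega}$, $\leq^1_{\omega|<\omega}$ implies the next.
The last implies both $\leq^{<\omega}_1$ and $\lel$, each of which implies $\lt$, which implies $\leq^\omega_1$.

The statement $\Psi_e[x]\in P_n$ is arithmetical, so $\lel$ and $\lt$ are $\Pi^1_1$ relations on indices.
We need two classical facts about such relations (see \cite{Sacks}).
\begin{enumerate}
\item[(F1)] For each $\Pi^1_1$ set $A\subseteq\nn$ there are uniformly computable trees $T_n\subseteq\nn^{<\nn}$ such that $n\in A$ if and only if $[T_n]=\emptyset$.
By interleaving $T_n$ with $T_Q$, we may also assume that $Q\lem[T_n]$.
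\item[(F2)] Each $\Pi^1_1$ subset of $\nn\times\nn$ contains the $\Pi^1_1$ graph of a function with the same domain.
\end{enumerate}

An \emph{$r$-interpolant} for $(P,Q)$ is a $\Pi^0_1$ set $S\subseteq2^\nn$ such that
\[S\lem Q,\qquad S\not\leq_rP,\qquad Q\not\leq_rP\otimes S.\]
If $P\leq_rQ$, these conditions give $P<_rP\otimes S<_rQ$.

\section{Hyperconcatenation along Trees in Baire Space}

\subsection{The Operation $\htie$}

In \cite{HK2}, copies of a $\Pi^0_1$ set are concatenated along a binary tree.
We need infinitely branching trees, since their well-foundedness is not arithmetical.
To keep the result compact, we allow the branch $k$ to be taken only after $k$ steps in $T_Q$.
The \emph{marker} $\sharp_k$ is the number $k+2$.

\begin{definition}
Let $T\subseteq\nn^{<\nn}$ be a computable tree.
Then $T\htie Q$ is the set of infinite paths through the tree of all strings
\[\sigma_0\,\sharp_{k_0}\,\sigma_1\,\sharp_{k_1}\cdots\sharp_{k_{n-1}}\,\sigma_n\]
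such that each $\sigma_i$ is in $T_Q$, $\lr{k_0,\dots,k_{n-1}}\in T$, and $k_i\leq|\sigma_i|$ for $i<n$.
\end{definition}

The entry at position $t$ of such a string is at most $t+2$.
Thus $T\htie Q$ is a $\Pi^0_1$ subset of $2^\nn$ under our identification, uniformly in $T$.

\begin{lemma}\label{lem:basic}
Let $T$ be a computable tree.
\begin{enumerate}
\item $T\htie Q\lem Q$ and $T\htie Q\lem[T]$.
\item $Q\oplus[T]\lt T\htie Q$.
\item If $[T]=\emptyset$, then $Q\lel T\htie Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The elements without markers are those of $Q$.
Given $h\in[T]$, take $k_i=h(i)$ and let $\sigma_i$ be the least string of length $h(i)$ in $T_Q$.

(2) If an element has finitely many markers, the part after the last one is in $Q$, and a learner finds it.
Otherwise the markers spell a path through $T$, which a second learner reads off.

(3) Here the second case does not occur.
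\end{proof}

\subsection{Noncupping along Ill-Founded Trees}

We first isolate the uniform content of the noncupping theorem for concatenation \cite[Section 3.2]{HK2}.
For a map $\Gamma$ on strings which is monotone with respect to $\subseteq$, and an infinite sequence $v$, put $\Gamma(v)=\bigcup_n\Gamma(v\res n)$.

\begin{lemma}\label{lem:feed}
Let $k\in\nn$ and let $\Gamma$ be monotone.
Suppose that $\Gamma(z)\in Q$ and $\Gamma(\sigma\sharp_kz)\in Q$ whenever $z\in Q$, $\sigma\in T_Q$ and $|\sigma|\geq k$.
Then an element of $Q$ is computable uniformly from $k$ and $\Gamma$.
\end{lemma}

\begin{proof}
We define monotone maps $\Delta_n$ sending $Q$ into $Q$, starting with the identity.
Given $\Delta_n$, search for $\sigma\in T_Q$ with $|\sigma|\geq k$ and $|\Delta_n(\Gamma(\sigma))|>n$.
Every sufficiently long initial segment of an element $z\in Q$ qualifies, because $\Delta_n(\Gamma(z))\in Q$.
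Put $\Delta_{n+1}(\tau)=\Delta_n(\Gamma(\sigma\sharp_k\tau))$.
Then $\Delta_{n+1}$ sends $Q$ into $Q$, and
\[\Delta_{n+1}(\lr{})\supseteq\Delta_n(\Gamma(\sigma))\supseteq\Delta_n(\lr{}).\]
So the strings $\Delta_n(\lr{})$ form a chain of unbounded length.
Each is an initial segment of an element of $Q$, and hence their union is in $Q$.
\end{proof}

The next proof adapts the locking argument of \cite[Section 3.4]{HK2}, which goes back to Blum and Blum \cite{BB}.
The new point is that the learner we build never tests whether a node of $T$ is extendible.
That is now a $\Sigma^1_1$ question.

\begin{theorem}\label{thm:noncup}
If $T$ is computable and $[T]\neq\emptyset$, then $T\htie Q$ does not $(1,\omega)$-cup to $Q$.
\end{theorem}

\begin{proof}
Let $\Psi$ witness $Q\lel X\otimes(T\htie Q)$.
For $g\in X$ and a string $\gamma$, put $\Psi^g(\gamma)=\Psi((g\res|\gamma|)\oplus\gamma)$.
A \emph{stem} is a string $\rho$ in the tree defining $T\htie Q$ which is empty or ends with a marker.
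Let $\alpha(\rho)\in T$ be the sequence of indices of its markers.
A \emph{candidate} is a triple $(\rho,k,m)$ such that $\rho$ is a stem, $\alpha(\rho)\fr k\in T$, and $m\in\nn$.
It \emph{locks} at $g$ if $\Psi^g(\gamma)=\Psi^g(\rho)$ whenever
\[\rho\subseteq\gamma\subseteq\rho\,\sigma\,\sharp_k\,\tau,\qquad\sigma,\tau\in T_Q,\quad|\sigma|\geq k,\quad|\tau|\geq m.\]
This is a $\Pi^0_1$ condition on $g$, uniformly in the candidate.

We first show that some candidate locks at each $g\in X$.
Suppose not, and fix $h\in[T]$.
We define stems $\rho_n$ with $\alpha(\rho_n)=h\res2n$, starting with $\rho_0=\lr{}$.
Let $\sigma,\tau$ witness that $(\rho_n,h(2n),h(2n+1))$ does not lock, and put
\[\rho_{n+1}=\rho_n\,\sigma\,\sharp_{h(2n)}\,\tau\,\sharp_{h(2n+1)}.\]
Then $\bigcup_n\rho_n\in T\htie Q$, and $\Psi^g$ changes infinitely often along it.
This contradicts the choice of $\Psi$.

Now suppose that $(\rho,k,m)$ locks at $g$.
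Put $e=\Psi^g(\rho)$ and $\Gamma(\gamma)=\Phi_e((g\res|\rho\gamma|)\oplus\rho\gamma)$.
Let $v$ be $z$ or $\sigma\sharp_kz$, with $z$ and $\sigma$ as in Lemma \ref{lem:feed}.
Then $\rho v\in T\htie Q$, and each initial segment of $\rho v$ extending $\rho$ is one of the strings $\gamma$ in the definition of locking.
So $\Psi$ converges to $e$ on $g\oplus\rho v$, and $\Gamma(v)\in Q$.
By Lemma \ref{lem:feed}, we compute an element of $Q$ uniformly from $g$ and the candidate.

Consider the learner which, on input $g$, conjectures this procedure for the first candidate not yet seen to violate the locking condition.
It converges on every $g\in X$ and witnesses $Q\lel X$.
\end{proof}

If $Q$ has no computable element, it follows that $Q\lel T\htie Q$ if and only if $T$ is well-founded.
So the set $\{n:Q\lel P_n\}$ is $\Pi^1_1$-complete.
The $\Pi^1_1$-completeness of Muchnik reducibility is due to Cole and Simpson \cite{CS}.

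\subsection{Density of the Learnability Degrees}

We now let the trees refer to the sets built from them.
If an unwanted reduction exists, it will make the trees on its left side well-founded and leave those on its right side ill-founded.

\begin{theorem}\label{thm:learn}
Suppose that $Q\not\lel P$.
There are $\Pi^0_1$ sets $S_j\lem Q$, $j\in\nn$, with the following properties.
\begin{enumerate}
\item $S_j\equiv^{<\omega}_\omega Q$, and $S_j$ does not $(1,\omega)$-cup to $Q$.
\item If $F,G\subseteq\nn$ are finite and disjoint and $G\neq\emptyset$, then
\[\bigoplus_{j\in G}S_j\not\lel P\otimes\bigotimes_{i\in F}S_i.\]
\end{enumerate}
In particular, $S_0$ is a $(1,\omega)$-interpolant for $(P,Q)$.
\end{theorem}

\begin{proof}
Let $(P_{n,j})_{j\in\nn}$ be the $n$-th uniformly $\Pi^0_1$ sequence of subsets of $2^\nn$.
Call a pair $(F,G)$ as in (2) \emph{bad for $n$} if
$\bigoplus_{j\in G}P_{n,j}\lel P\otimes\bigotimes_{i\in F}P_{n,i}$.
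This is a $\Pi^1_1$ relation.
By (F2), there is a partial function $n\mapsto(F_n,G_n)$ with $\Pi^1_1$ graph which selects a bad pair whenever one exists, and is undefined otherwise.
By (F1), there are uniformly computable trees $T_{n,j}$ such that $Q\lem[T_{n,j}]$ and
\[[T_{n,j}]=\emptyset\iff G_n\text{ is defined and }j\in G_n.\]
The recursion theorem gives $n$ with $P_{n,j}=T_{n,j}\htie Q$ for all $j$.
Put $S_j=P_{n,j}$.
By Lemma \ref{lem:basic}, $S_j\lem Q$ and $S_j\equiv^{<\omega}_\omega Q$.

Suppose that $(F_n,G_n)$ is defined.
For $j\in G_n$ we have $Q\lel S_j$ by Lemma \ref{lem:basic}(3).
Since the pair is bad, $Q\lel P\otimes\bigotimes_{i\in F_n}S_i$.
For $i\in F_n$ the tree $T_{n,i}$ has a path, so Theorem \ref{thm:noncup} removes these factors one at a time.
We obtain $Q\lel P$, a contradiction.

Thus no pair is bad for $n$, which is (2).
Consequently every $T_{n,j}$ has a path, and Theorem \ref{thm:noncup} completes (1).
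\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Put $R_j=P\otimes S_j$.
Elements of a distributive lattice generate a free distributive sublattice if no finite meet of them lies below a finite join of different ones (see \cite{Gr}).
By Theorem \ref{thm:learn}(2), the degrees of the $R_j$ satisfy this criterion.
No finite meet of them lies below $P$, by the case $F=\emptyset$, and no finite join lies above $Q$, by (1).
Each $R_j$ is $(<\omega,\omega)$-equivalent to $Q$, and so are their finite joins and meets.
For the last assertion, if $Q\not\lel P$, then $S_0$ lies below $Q$, does not cup to $Q$, and is not below $P$.
\end{proof}

\section{Teams of Learners}

Theorem \ref{thm:noncup} fails for teams, because one member can read the path from the markers.
In this section we encode a path so that a prescribed finite team cannot exploit it.

\subsection{Hiding a Path from a Team}

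Let $Y\subseteq2^\nn$ be $\Pi^0_1$.
For a string $\mu$, let $\ell_i^Y(\mu)$ be the length of the longest initial segment of $\Phi_{\Psi_i(\mu)}(\mu)$ in $T_Y$.
We say that $i$ \emph{changes} at $\mu$ if $\Psi_i(\mu)\neq\Psi_i(\mu^-)$, and that $i$ \emph{$Y$-moves} at $\mu$ if it changes at $\mu$ or $\ell^Y_i(\mu)>\ell^Y_i(\mu^-)$.
After the last change along a sequence, $\ell_i^Y$ is nondecreasing.
Hence
\begin{equation}\label{eq:move}
\begin{split}
\Psi_i[u]\in Y\iff{}&\text{along $u$, $i$ changes finitely often}\\
&\text{and $Y$-moves infinitely often.}
\end{split}
\end{equation}
Call $u$ \emph{$b$-hard} if $\Psi_i[u]\notin Q$ for all $i<b$.
Thus $Q\lt X$ if and only if, for some $b$, the set $X$ has no $b$-hard element.

Define $u=x*y$ by $u(0)=x(0)$ and $u(t+1)=\lr{x(t+1),y(t)}$.
This is a computable bijection from $\nn^\nn\times\nn^\nn$ onto $\nn^\nn$.
For a string $\tau$, let $x*\tau=(x*y)\res|\tau|$, where $y$ is any extension of $\tau$.
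Because of the shift, \emph{$x*\tau$ does not depend on the last entry of $\tau$}.

\begin{lemma}\label{lem:hide}
For each computable tree $T$ there is a $\Pi^0_2$ set $C(T)\subseteq\nn^\nn$, found uniformly in $T$, with the following properties.
\begin{enumerate}
\item If $u\in C(T)$ is $u(0)$-hard, then $u$ computes a path through $T$.
\item If $[T]\neq\emptyset$, then for each $e$ there is $b$ such that, for every $b$-hard $x$ with $x(0)=e$, some $x*y\in C(T)$ is $e$-hard.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x$, put $e=x(0)$, and identify $e$ with $\{0,\dots,e-1\}$.
For $i<e$, we say that $i$ \emph{changes} or \emph{moves} at $\tau$ if it changes or $Q$-moves at $x*\tau$.
Let $c_i(\tau)$ be the number of initial segments of $\tau$ at which $i$ changes.
For $K\subseteq e$ put
\[m_K(\tau)=\min\{c_i(\tau):i\in e\setminus K\}\quad(K\neq e),\qquad m_e(\tau)=|\tau|.\]
We read each number $a$ as a code for a family $(a_K)_{K\subseteq e}$ of numbers, in such a way that every family has a code.

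\begin{construction}
A set $K\subseteq e$ represents the guess that its members eventually stop moving and the other learners change forever.
We give it a \emph{register} $r_K(\tau)\in\nn^{<\nn}$.
Put $r_K(\lr{})=\lr{}$.
If $\tau$ has last entry $a$, put
\[
r_K(\tau)=\begin{cases}
\lr{}&\text{if a member of $K$ moves at $\tau$},\\
r_K(\tau^-)\fr a_K&\text{if none does and }m_K(\tau)>m_K(\tau^-),\\
r_K(\tau^-)&\text{otherwise.}
\end{cases}
\]
In the first case we say that $K$ is \emph{cleared} at $\tau$.
Let $C(T)$ be the set of all $x*y$ such that, for all $K\subseteq x(0)$ and all $t$,
\[r_K(y\res t)\in T\quad\text{or}\quad K\text{ is cleared at $y\res t'$ for some $t'>t$}.\]
This is a $\Pi^0_2$ condition.
\end{construction}

To prove (1), let $x*y\in C(T)$ be $e$-hard, and let $K$ consist of those $i<e$ that move finitely often along $y$.
By \eqref{eq:move} the others change infinitely often, so $m_K(y\res t)\to\infty$.
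From some $t$ on, $K$ is never cleared, and the strings $r_K(y\res t)$ form an unbounded chain in $T$.
Its union is computable from $x*y$.

To prove (2), fix $e$ and $h\in[T]$.
Relative to $x$, we use the following terms.
\begin{itemize}
\item $i$ is \emph{locked} at $\tau$ if it changes at no proper extension of $\tau$.
\item $i$ is \emph{dead} at $\tau$ if it moves at no proper extension of $\tau$.
\item For $J\subseteq e$, $\tau$ is \emph{$J$-safe} if $r_K(\tau')\in T$ for all $\tau'\supseteq\tau$ and all $K\not\supseteq J$.
\end{itemize}
These conditions are $\Pi^0_1$ in $x$ and pass to extensions of $\tau$.
A \emph{base} is a pair $(\rho,J)$ such that $\rho$ is $J$-safe, all members of $J$ are dead at $\rho$, and $r_K(\rho)=\lr{}$ for all $K\supseteq J$.
For instance, $(\lr{},\emptyset)$ is a base.
A \emph{$J$-key} is a pair $(\tau,i)$ with $i\in e\setminus J$ such that $\tau$ is $(J\cup\{i\})$-safe, all members of $J$ are dead at $\tau$, and $i$ moves at $\tau$ and is locked at $\tau$.
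Being a $J$-key is $\Pi^0_1$ in $x$.

For each $J\subseteq e$ we define a learner $\Theta_J$.
On input $x$, it takes the first pair $(\tau,i)$ not yet seen to fail to be a $J$-key, and conjectures the following procedure.
Starting with $\tau_0=\tau$, search for a proper extension $\tau_{n+1}$ of $\tau_n$ at which $i$ moves, and output
\[\Phi_{\Psi_i(x*\tau)}\Bigl(x*\bigcup_n\tau_n\Bigr).\]
Let $b$ exceed the indices of these $2^e$ learners.

Now let $x$ be $b$-hard with $x(0)=e$, and choose a base $(\rho,J)$ with $|J|$ maximal.

\begin{claim}\label{cl:key}
There is no $J$-key.
\end{claim}

Otherwise $\Theta_J$ converges on $x$ to the procedure for some $J$-key $(\tau,i)$.
If every $\tau_n$ is found, then $\Theta_J[x]\in Q$ by \eqref{eq:move}, contrary to the hardness of $x$.
So $i$ is dead at some $\tau_n$.
As $i$ moves at $\tau_n$, every $K$ containing $i$ is cleared there.
Hence $(\tau_n,J\cup\{i\})$ is a base, contrary to maximality.

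\medskip

Call $\tau$ \emph{correct} if $\tau\supseteq\rho$ and $r_K(\tau)\subset h$ for all $K\supseteq J$.
Then $\rho$ is correct, and at a correct string all registers lie in $T$, because $\rho$ is $J$-safe.
Suppose that $\tau\supsetneq\rho$ and that each $K\supseteq J$ either is cleared at $\tau$ or has $r_K(\tau^-)\subset h$.
Then we can \emph{adjust} $\tau$ to a correct string by choosing its last entry $a$ so that $a_K=h(|r_K(\tau^-)|)$ for all $K$.
This does not affect which learners change or move at $\tau$.

\begin{claim}\label{cl:step}
Let $\tau$ be correct.
Suppose that $i$ is not dead at $\tau$, and that $c_i(\tau)$ is least among the learners not dead at $\tau$.
Then $i$ changes at some correct proper extension of $\tau$.
\end{claim}

Note that $i\notin J$.
If $i\notin K$, then the minimum defining $m_K(\tau)$ is attained by $i$ or by a learner dead at $\tau$.
So $m_K$ cannot increase above $\tau$ before $i$ changes.
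It follows that
\begin{equation}\label{eq:frozen}
r_K(\tau')\subset h\quad\text{whenever }K\supseteq J,\ i\notin K,\ \tau'\supseteq\tau\text{ and }c_i(\tau')=c_i(\tau).
\end{equation}
If $i$ were locked at $\tau$, then \eqref{eq:frozen} and the $J$-safety of $\rho$ would make $\tau$ a $(J\cup\{i\})$-safe string.
Any $\tau'\supsetneq\tau$ at which $i$ moves would then give a $J$-key $(\tau',i)$, against Claim \ref{cl:key}.
So there is a minimal $\tau'\supsetneq\tau$ at which $i$ changes.
Each $K$ containing $i$ is cleared at $\tau'$, and \eqref{eq:frozen} applies to $(\tau')^-$ for the other $K\supseteq J$.
Adjusting $\tau'$ proves the claim.

\medskip

Starting from $\rho$, build a strictly increasing sequence of correct strings.
Apply Claim \ref{cl:step} if some learner is not dead, and otherwise append one entry and adjust.
Let $y$ be the union.
If $K$ is not cleared after $y\res t$, then $r_K(y\res t)$ is an initial segment of $r_K(\tau)$ for a later correct $\tau$, and so lies in $T$.
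Thus $x*y\in C(T)$.

Finally, let $j<e$.
If $j$ is dead at some initial segment of $y$, it moves only finitely often.
Otherwise it changes infinitely often.
Indeed, if it changed only $n$ times, then every step of the construction would increase a counter $c_i$ whose value is at most $n$, and there could be at most $e(n+1)$ steps.
By \eqref{eq:move}, $x*y$ is $e$-hard.
\end{proof}

\subsection{Anticupping and Density for Teams}

We pass from $\Pi^0_2$ sets to $\Pi^0_1$ sets as in the team version \cite[Section 4.2]{HK2} of Simpson's Embedding Lemma \cite{Sim}.
Given a $\Pi^0_2$ set $H\subseteq\nn^\nn$, pair each element with its Skolem function of least witnesses.
This gives, uniformly, a computable tree $U$ with $[U]\equiv^1_1H$.
Write $H\htie Q$ for $U\htie Q$.
By Lemma \ref{lem:basic},
\begin{equation}\label{eq:embed}
H\htie Q\lem Q,\qquad H\htie Q\lem H,\qquad Q\oplus H\lt H\htie Q.
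\end{equation}
Suppose that $H\subseteq C(T)$ and $Q\lem[T]$.
By Lemma \ref{lem:hide}(1), every element of $H$ computes an element of $Q$, whether it is hard or not.
In this situation, therefore, $H\htie Q\equiv^\omega_1Q$.

\begin{proof}[Proof of Theorem \ref{thm:anti}]
Put $S=C(T_Q)\htie Q$.
Then $S\lem Q$ and $S\equiv^\omega_1Q$.
Suppose that $Q\lt X\otimes S$, and let
\[H_X=\{x*y\in C(T_Q):x=\lr{e}\fr g\text{ for some }e\in\nn\text{ and }g\in X\}.\]
By \eqref{eq:embed}, $X\otimes S\lem H_X$.
So there is $e$ such that $H_X$ has no $e$-hard element.
Let $b$ be given by Lemma \ref{lem:hide}(2) for this $e$.
Then $\lr{e}\fr X$ has no $b$-hard element, and hence $Q\lt X$.
\end{proof}

One difficulty remains for density.
If $T$ is well-founded, the elements of $C(T)$ beginning with $e$ are solved by $e$ learners, but $e$ is unbounded.
We therefore admit such an element only if it contains a member of $P$ on which the first $e$ learners fail to solve the set under construction.
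A successful team then bounds $e$.

\begin{theorem}\label{thm:team}
If $Q\not\lt P$, then there is a $(<\omega,\omega)$-interpolant $S$ for $(P,Q)$ with $S\equiv^\omega_1Q$.
\end{theorem}

\begin{proof}
By (F1), take uniformly computable trees $T_n$ such that $Q\lem[T_n]$ and
\[[T_n]=\emptyset\iff P_n\lt P.\]
Let $D_n$ be the set of all $x=\lr{e,J,t}\fr f$, where $J$ codes a subset of $e$, such that:
\begin{itemize}
\item $f\in P$;
\item no $i\in J$ $P_n$-moves at $f\res t'$ for any $t'>t$;
\item every $i\in e\setminus J$ changes infinitely often along $f$.
\end{itemize}
The sets $D_n$ are uniformly $\Pi^0_2$.
By \eqref{eq:move}, if $\lr{e,J,t}\fr f\in D_n$, then $\Psi_i[f]\notin P_n$ for all $i<e$.
Put
\[H_n=\{x*y\in C(T_n):x\in D_n\}.\]
By the recursion theorem, fix $n$ with $P_n=H_n\htie Q$.
Write $S,T,D,H$ for $P_n,T_n,D_n,H_n$.
As noted above, $S\lem Q$ and $S\equiv^\omega_1Q$.

\begin{claim}\label{cl:A}
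$S\not\lt P$, and hence $[T]\neq\emptyset$.
\end{claim}

Suppose that for each $f\in P$ there is $i<d$ with $\Psi_i[f]\in S$.
Then $x(0)<d$ for every $x\in D$, so $u(0)<d$ for every $u\in H$.
Also $[T]=\emptyset$, so no $u\in H$ is $u(0)$-hard, by Lemma \ref{lem:hide}(1).
Thus $H$ has no $d$-hard element, and \eqref{eq:embed} gives
\[Q\lt Q\oplus H\lt S\lt P.\]
This contradicts the hypothesis.

\begin{claim}
$Q\not\lt P\otimes S$.
\end{claim}

Suppose otherwise.
An element of $H$ contains an element of $P$, so $P\otimes S\lem H$ by \eqref{eq:embed}.
Hence there is $e$ such that $H$ has no $e$-hard element.
Put $X=\{x\in D:x(0)=e\}$.
By Claim \ref{cl:A} and Lemma \ref{lem:hide}(2), there is $b$ such that $X$ has no $b$-hard element.
So $Q\lt X\oplus(P\otimes S)$.

We show that $X\oplus(P\otimes S)\lt P$ by a team of $e+2^e$ learners, which is the desired contradiction.
Let $f\in P$.
If $\Psi_i[f]\in S$ for some $i<e$, then a learner assigned to $i$ produces $f\oplus\Psi_i[f]\in P\otimes S$.
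Otherwise, let $J$ be the set of $i<e$ that $S$-move finitely often along $f$.
By \eqref{eq:move}, the other $i<e$ change infinitely often.
A learner assigned to $J$ keeps track of the last stage $t$ at which a member of $J$ has $S$-moved, starting with $t=0$.
It converges, and produces $\lr{e,J,t}\fr f\in X$.
\end{proof}

\section{The Arithmetical Reducibilities}

In this section $r$ is $(1,<\omega)$ or $(<\omega,1)$.
We combine the coding of Cenzer and Hinman \cite{CH} with the timekeepers of \cite[Section 3.3]{HK2}.

As observed in \cite{HK2}, the relation $Y\leq_rX$ is $\Sigma^0_3$ on indices of $\Pi^0_1$ subsets of $2^\nn$.
To see this, note that the first $b$ functionals witness $Y\leq^{<\omega}_1X$ if and only if, for every $n$, each $x\in X$ has an initial segment on which one of them outputs a string beginning with $n$ bits in $T_Y$.
Likewise, $\Psi_i$ witnesses $Y\leq^1_{<\omega}X$ with bound $b$ if and only if, for every $n$, each $x\in X$ has an initial segment $\mu$ of length at least $n$ with at most $b$ changes and $\ell^Y_i(\mu)\geq n$.
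By compactness, both conditions are $\Pi^0_2$.

\begin{theorem}\label{thm:arith}
If $Q\not\leq_rP$, then there is an $r$-interpolant $S$ for $(P,Q)$ with $S\equiv^1_\omega Q$.
\end{theorem}

\begin{proof}
Write $\sharp$ for $\sharp_0$.
For a computable $E\subseteq\nn$, let $Q[E]$ be the set of paths through the tree of strings $\sigma_0\sharp\sigma_1\sharp\cdots\sharp\sigma_m$ in which every $\sigma_i$ is in $T_Q$ and every $\sharp$ occupies a position in $E$.
If $E$ is finite, each element of $Q[E]$ has at most $|E|$ markers and ends with an element of $Q$.
If $E$ is infinite, then $Q[E]$ has a computable element: put a marker at each position in $E$, and fill the gaps with strings from $T_Q$.

Given $n$, we can effectively find uniformly computable sets $A_e,B_e\subseteq\nn$ such that
\[P_n\leq_rP\iff\text{some $A_e$ is infinite},\qquad
Q\leq_rP\otimes P_n\iff\text{some $B_e$ is infinite}.\]
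Define
\begin{align*}
Q_e&=\{z\in2^\nn:z\res t\in T_Q\text{ for all }t\in A_0\cup\dots\cup A_e\},\\
S&=Q\cup\{\sigma\,\sharp\,(v\oplus z):\sigma\in T_Q,\ v\in Q[B_{|\sigma|}],\ z\in Q_{|\sigma|}\}.
\end{align*}
Then $S$ is $\Pi^0_1$ uniformly in $n$, and $S\lem Q$.
By the recursion theorem, we may assume that $P_n=S$.

Suppose that $A_e$ or $B_e$ is infinite for some $e$, and take the least such $e$.
If $A_e$ is infinite, then $Q_j=Q$ for all $j\geq e$.
Consider the learner that copies its input until the first marker appears.
It then outputs $z$ if $|\sigma|\geq e$, and the part of $v$ after its last marker if $|\sigma|<e$.
As $B_j$ is finite for $j<e$, it witnesses $Q\leq^1_{<\omega}S$.
But $S\leq_rP$, so $Q\leq_rP$, a contradiction.
If $A_e$ is finite, then $Q_e$ is a nonempty clopen set and $B_e$ is infinite.
So $S$ has a computable element, and $Q\leq_rP\otimes S\lem P$, again a contradiction.

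Thus all $A_e$ and $B_e$ are finite, and $S$ is an $r$-interpolant.
Each $v$ has finitely many markers, so the learner that always follows $v$ after the first marker witnesses $Q\lel S$.
\end{proof}

\section{Applications and Questions}

\subsection{The Separations in Every Interval}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For the last four columns, Theorems \ref{thm:arith}, \ref{thm:learn} and \ref{thm:team} give an $r$-interpolant $S$ with $S\equiv_{r'}Q$.
Put $R=(P\otimes S)\oplus Q$.
Then $R\equiv_rP\otimes S$, so $P<_rR<_rQ$.
Also $R\lem Q$, and $Q\leq_{r'}R$ because $Q$ reduces to both summands.

For the first column, the density theorem of Cenzer and Hinman \cite{CH} gives a $\Pi^0_1$ set $R_0$ with $P<^1_1R_0<^1_1Q$.
Let $S=\{\lr{},\lr{0}\}\htie Q$.
Then $S\lem Q\leq^1_{<\omega}S$, and $S$ does not $(1,1)$-cup to $Q$ by Lemma \ref{lem:feed}.
So $R=R_0\otimes S$ is as required.
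\end{proof}

\subsection{Learning with Bounded Errors}

For the remaining lattice, our interpolants confine any failure of density to one case.

\begin{cor}\label{cor:bel}
Suppose that $P<^1_{\omega|<\omega}Q$, and that no $\Pi^0_1$ subset of $2^\nn$ lies strictly between them in this ordering.
Then $P\equiv^1_\omega Q$ and $P\equiv^{<\omega}_1Q$.
\end{cor}

\begin{proof}
Let $r$ be $(1,\omega)$ or $(<\omega,1)$.
Since $\leq^1_{\omega|<\omega}$ implies $\leq_r$, we have $P\leq_rQ$, and every $r$-interpolant is an interpolant for $\leq^1_{\omega|<\omega}$.
If $Q\not\leq_rP$, then Theorem \ref{thm:learn} or \ref{thm:arith} provides one, contrary to the assumption.
\end{proof}

\subsection{Open Questions}

Our methods do not reach the case left by Corollary \ref{cor:bel}.
The learners built in Theorem \ref{thm:noncup} and Lemma \ref{lem:hide} may discard unboundedly many conjectures, and the case distinction at the end of Theorem \ref{thm:team} needs a team.

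\begin{question}~
\begin{enumerate}
\item Is $\mathcal P^1_{\omega|<\omega}$ dense?
\item Does the free distributive lattice on countably many generators embed in every nontrivial interval of $\mathcal P^{<\omega}_\omega$?
\item If $\mathbf p<\mathbf q$ in $\mathcal P^1_\omega$, is $\mathbf q$ the join of two degrees strictly between $\mathbf p$ and $\mathbf q$?
\end{enumerate}
\end{question}

\end{document}
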